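\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=3.4cm,vmargin=3.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{organization}{Organization of the paper}
\newtheorem*{prf}{Proof}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\fc}{{:\ }}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cont}{Cont}

\title{Uniqueness of the Eliashberg--Polterovich order on contactomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

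\begin{document}

\renewcommand{\labelenumi}{(\roman{enumi})}

\maketitle

\begin{abstract}
For a closed connected contact manifold, we study all the biinvariant partial orders on the universal cover of its contactomorphism group which are local. This means that the identity is comparable either to a nontrivial contactomorphism supported in a Darboux ball, or to other elements arbitrarily close to it. We prove that, up to reversal, every positive contact isotopy is increasing for every such order, and that near the identity only nonnegative elements can lie above the identity. Thus the Eliashberg--Polterovich order is essentially the smallest local order, and near the identity it is essentially the only one. In particular a contact manifold which is not orderable in the usual sense admits no local biinvariant order of any kind. We also obtain a uniqueness theorem for closed orders on open manifolds, such as $J^1N$ and $T^*N\times S^1$. The method is to approximate contact flows by products of conjugates away from small Legendrian spheres, and then to cancel the errors algebraically.
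\end{abstract}

\section{Introduction and results}\label{section_intro}

Eliashberg and Polterovich \cite{EP} asked whether the contactomorphism group, which has no natural biinvariant Finsler metric, carries a geometric structure at all. Their candidate was the biinvariant relation defined by nonnegative contact isotopies, and a contact manifold is called orderable when this relation is a partial order. Real projective spaces and many cosphere bundles are orderable \cite{EP}. The standard spheres of dimension at least $3$ are not \cite{EKP}, and neither are the boundaries of subcritical Weinstein domains of dimension at least $6$ \cite{HS}, nor a certain overtwisted $3$-sphere \cite{Hedicke}. Biinvariant orders have also been defined with no reference to positivity, using spectral numbers of generating functions. This was done by Bhupal \cite{Bhupal} for $\R^{2n+1}$, by Sandon \cite{Sandon} for $\R^{2n}\times S^1$, and by Zapolsky \cite{Zapolsky} for $J^1N$ and $T^*N\times S^1$. In each case one then checks, using the particular construction, that nonnegative isotopies are nondecreasing for the new order.

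Two questions suggest themselves. Is there a biinvariant order which has nothing to do with positivity? Can a nonorderable contact manifold be ordered in some other way? We show that for closed manifolds both answers are negative, as soon as the order is able to detect one small contactomorphism.

Let $(M,\xi)$ be a closed connected cooriented contact manifold of dimension $2n+1\geq 3$, and let $\cG=\widetilde{\Cont}_0(M,\xi)$ be the universal cover of the identity component of its contactomorphism group, with the $C^\infty$ topology. For an open set $U\subset M$ let $\cG_U\subset\cG$ be the subgroup of classes of isotopies compactly supported in $U$. Let $\cP\subset\cG$ be the set of elements generated by nonnegative contact Hamiltonians, and $\cP^+\subset\cP$ the set of those generated by strictly positive ones.

As in \cite{EP}, a \emph{normal cone} is a subset $S\subset\cG$ which contains $1$ and is closed under products and conjugation. It defines a reflexive, transitive, biinvariant relation: $f\succeq g$ if $fg^{-1}\in S$. This is a partial order exactly when $S\cap S^{-1}=\{1\}$, and every biinvariant partial order arises in this way. The Eliashberg--Polterovich relation corresponds to $S=\cP$. We call a normal cone $S$, and its relation, \emph{local} if at least one of the following holds:
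\begin{itemize}
\item[(L1)] for some Darboux ball $B$, $S$ contains an element of $\cG_B$ which acts nontrivially on $M$;
\item[(L2)] the identity is not an isolated point of $S$.
\end{itemize}
No closedness or continuity of $S$ is assumed. We have:

\begin{thm}\label{thm_minimal}
Every local normal cone contains $\cP^+$ or $(\cP^+)^{-1}$.
\end{thm}

For instance, let $g$ be any nontrivial contactomorphism generated by an isotopy of a Darboux ball with compact support. Then either every strictly positive element or every strictly negative element of $\cG$ is equal to a finite product of conjugates of $g$. No conjugates of $g^{-1}$ are needed.

It follows that orderability in the sense of Eliashberg and Polterovich is the same as orderability in any local sense. Recall that a nontrivial element of a group is called a generalized torsion element if some nonempty product of its conjugates is trivial.

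\begin{thm}\label{thm_orderable}
The following are equivalent:
\begin{enumerate}
\item $(M,\xi)$ is orderable;
\item $\cG$ carries a local biinvariant partial order;
\item $\cG$ has a local normal cone other than $\cG$ itself;
\item for some Darboux ball $B$, some element of $\cG_B$ which acts nontrivially on $M$ is not a generalized torsion element of $\cG$.
\end{enumerate}
\end{thm}

Theorem \ref{thm_minimal} bounds a local order from below. The next result bounds it from above.

\begin{thm}\label{thm_local}
There is a neighborhood $\cU$ of $1\in\cG$, depending only on $(M,\xi)$, with the following property. If $S\neq\cG$ is a local normal cone, then, after possibly replacing $S$ with $S^{-1}$,
$$\cP^+\subset S\quad\text{and}\quad S\cap\cU\subset\cP\,.$$
In particular $S\cap\cU=\cP\cap\cU$ if $S$ is closed.
\end{thm}

\begin{rem}
Some locality assumption is necessary. Givental's asymptotic nonlinear Maslov index \cite{Givental} is a nonzero homogeneous quasi-morphism $\nu$ on $\cG$ for $M=\R P^{2n+1}$ \cite{BenSimon}. If $D$ is its defect, the cone $\{1\}\cup\{\nu>D\}$ defines a partial order. For large $m$ it contains neither the time-$1/m$ map of a Reeb flow nor its inverse. We do not classify orders which are not local, and we do not claim that local orders agree with one another far from the identity.
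\end{rem}

\begin{rem}
One can apply the theorems to the preimage in $\cG$ of a normal cone in $\Cont_0(M,\xi)$. Since $\cP^+$ is open, it follows that $\Cont_0(M,\xi)$ has no local biinvariant partial order whenever there is a positive loop of contactomorphisms, contractible or not. This covers all prequantization bundles.
\end{rem}

We turn to open manifolds. Here $\cG$ is formed from compactly supported isotopies, and a sequence converges if it does so in $C^\infty$ with supports in a common compact set. Closed sets and isolated points are understood in terms of such sequences.

\begin{thm}\label{thm_open}
Let $(M,\xi)$ be a connected cooriented contact manifold of dimension at least $3$, not necessarily closed. Let $S\neq\cG$ be a closed normal cone in which $1$ is not isolated. Then, after possibly replacing $S$ with $S^{-1}$, we have $\cP\subset S$, and every sequence in $S$ which converges to $1$ eventually lies in $\cP$.
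\end{thm}

\noindent The orders of \cite{Bhupal}, \cite{Sandon}, \cite{Zapolsky} on the compactly supported groups are closed, because spectral numbers are continuous. So their compatibility with positivity, for example \cite[Proposition 1.2]{Zapolsky} in the compactly supported case, is an instance of a general law. Moreover every other closed nondiscrete order on these groups agrees with them near the identity, up to reversal.

Let us put these results into context. In finite dimensions, Vinberg \cite{Vinberg} showed that a simple Lie algebra which has a nontrivial invariant convex cone has a smallest closed one, up to sign. Theorem \ref{thm_minimal} is an infinite-dimensional counterpart which holds in the group itself, without passing to closures. For Hamiltonian groups, the analogous uniqueness question for Hofer's metric was settled by Buhovsky and Ostrover \cite{BO}. On the contact side, Fraser, Polterovich and Rosen \cite{FPR} proved that biinvariant metrics are necessarily discrete. Allais and Arlove \cite{AA} showed that orderability is equivalent to the existence of certain selectors, which are required to be monotone with respect to $\cP$. Courte and Massot \cite{CM} expressed contactomorphisms as products of boundedly many conjugates of a given $g$ and of $g^{-1}$, for manifolds with flexible open books. We do not know of an earlier result restricting arbitrary biinvariant orders on these groups.

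\begin{organization}
Subsection \ref{section_method} outlines the argument, and subsection \ref{section_prelims} collects the standard facts we rely on. Section \ref{section_conjugates} contains the approximation results for products of conjugates. The theorems above are deduced in section \ref{section_proofs}.
\end{organization}

\subsection{Method}\label{section_method}

The usual arguments with conjugates start from commutators $[g,c]$, and so they use $g^{-1}$. In a normal cone this is not available. We proceed in three steps.

First, we magnify an element supported in a ball along a Legendrian plane close to the edge of its support. The resulting conjugates tend to the identity away from a small Legendrian sphere $\Lambda$. We have no control over them near $\Lambda$.

Second, we use the conformal factor of a conjugation to make one value of the Hamiltonian of a small element outweigh all the others. After averaging and iterating, we can approximate any localized nonnegative flow away from $\Lambda$. The effect of conformal factors on contact Hamiltonians is also exploited in \cite{BEM} and \cite{CEP}. What we need is a version which holds in the group, with error estimates. The outcome is a dense set of nonnegative elements, each a limit of elements $w$ with $w\succeq k$, where $k$ is an unknown element supported very close to a Legendrian.

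Third, we remove the unknown elements. A product of three conjugates of $a$ can be made equal to $a^3$ times any commutator supported in a set displaced by $a$. This is a one-sided variant of the displacement trick used in \cite{BIP} and \cite{CM}. We take two approximations of the same element, whose errors are concentrated near disjoint Legendrians, and let each one absorb the error of the other.

\subsection{Preliminaries and notations}\label{section_prelims}

Unless we say otherwise, $M$ is closed. Fix a contact form $\alpha$ and a Riemannian distance $d$. The contact vector field of a Hamiltonian $H$ is $X_H$, its flow is $\phi_H^t\in\cG$, and $\phi_H=\phi_H^1$. If $\psi^*\alpha=e^\kappa\alpha$, then $\psi\phi_H\psi^{-1}=\phi_{\psi_*H}$, where $\psi_*H=(e^\kappa H)\circ\psi^{-1}$. Isotopies are piecewise smooth in time, and we use the same letter for an isotopy and its class in $\cG$. If $U$ and $U'$ are disjoint, then $\cG_U$ and $\cG_{U'}$ commute. On $\R^{2n+1}=J^1\R^n$ we use the form $\sigma=dz+p\,dq$. A Darboux ball is the image of a round ball under a contact embedding. All contact embeddings are taken to preserve coorientation.

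If $H\leq K$ then $\phi_H^{-1}\phi_K\in\cP$, and if $H<K$ then $\phi_H^{-1}\phi_K\in\cP^+$. The set $\cP^+$ is open, and its closure contains $\cP$. The manifold $M$ is nonorderable if and only if $1\in\cP^+$ \cite[Criterion 1.2.C]{EP}. Since $\cG$ is connected, a subsemigroup which contains a neighborhood of $1$ is all of $\cG$. A partition of unity and the Lie--Trotter formula give the following \emph{product formula}: for any open cover of $M$, every element of $\cP$ is a limit of finite products of elements $\phi_H$, each $H$ being autonomous, nonnegative, and compactly supported in a member of the cover.

Embed $M$ in a Euclidean space and extend $\alpha$ to ambient vectors by orthogonal projection. For a contactomorphism $\gamma$ put $Y_\gamma=\gamma-\id$ and $h_\gamma=\alpha(Y_\gamma)$. On a set where $\gamma$ is close to the identity,
\begin{equation}\label{eq_linear}
\|Y_\gamma-X_{h_\gamma}\|_{C^k}\leq C_k\|Y_\gamma\|_{C^{k+1}}^2\,.
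\end{equation}
This is the Taylor expansion of the equation $\gamma^*\alpha|_\xi=0$. For example, in $\R^{2n+1}$ with its linear coordinates, $\gamma^*\sigma=\sigma+dh_\gamma+\iota_Yd\sigma+Y_p\,dY_q$, where $Y=Y_\gamma$. So $Y-X_{h_\gamma}$ is the vector field in $\ker\sigma$ whose contraction with $d\sigma$ equals $-Y_p\,dY_q$ on $\ker\sigma$. A change of coordinates alters $h_\gamma$ only by a quadratic term.

We also use the standard chart of $\cG$ near $1$ \cite{Banyaga}. The graph $\{(x,\gamma(x),\kappa(x))\}$ of a contactomorphism is Legendrian in $(M\times M\times\R,\alpha_2-e^\kappa\alpha_1)$. Identify a neighborhood of the graph of the identity with a neighborhood of the zero section of $J^1M$, preserving the contact forms. Then the contactomorphisms close to the identity are exactly the maps $\Gamma(v)$ whose graphs are the $1$-jets of small functions $v$ on $M$. This correspondence is local, and it is Lipschitz in both directions, with a loss of one derivative, on $C^\infty$-bounded sets. The isotopy $\Gamma(tv)$ is generated by the Hamiltonian $v\circ\chi_t$. Here the diffeomorphism $\chi_t$ sends $\Gamma(tv)(x)$ to the base point in $J^1M$ of the point of the graph over $x$.

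\begin{lemma}\label{lemma_cut}
\begin{enumerate}
\item Let $K\subset M$ be compact, and let $e^j$ be contact isotopies which converge to the identity in $C^\infty$ on a neighborhood of $K$, uniformly in time. Then for large $j$ we have $e^j=f_jk_j$ in $\cG$, where $f_j\to1$ and $k_j\in\cG_{M-K}$.
\item If $U_1,\dots,U_m$ is an open cover of $M$, then $\cG_{U_1}\cdots\cG_{U_m}$ is a neighborhood of $1$.
\end{enumerate}
\end{lemma}

\begin{prf}
(i) Near $K$ the graph of $e^j_t$ is the $1$-jet of a function $v^j_t$, and $v^j_t\to 0$. Let $f_j$ be the isotopy $\Gamma(\beta v^j_t)$, where $\beta$ is a fixed cutoff function equal to $1$ near $K$.

(ii) Let $0=\beta_0,\beta_1,\dots,\beta_m=1$ be the partial sums of a subordinate partition of unity. For small $v$ the isotopy $\Gamma(t\beta_{i-1}v)^{-1}\Gamma(t\beta_iv)$ is supported in $U_i$. \qed
\end{prf}

Call a pair of open sets $N\subset U$ \emph{portable} if for every $m$ there is $F\in\cG_U$ such that $N,F(N),\dots,F^m(N)$ are pairwise disjoint. This property survives shrinking $N$, and also taking finite unions of pairs whose larger sets are disjoint.

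\begin{lemma}\label{lemma_portable}
\begin{enumerate}
\item If $N\subset U$ is portable, every element of $\cG_N$ is a product of two commutators of elements of $\cG_U$.
\item Every neighborhood $U$ of a closed Legendrian submanifold contains a neighborhood $N$ of it such that $N\subset U$ is portable.
\item There are $c_0>1$ and $\rho_0>0$ such that the pair of metric balls $B(x,\rho)\subset B(x,c_0\rho)$ is portable for all $x\in M$ and $\rho<\rho_0$.
\end{enumerate}
\end{lemma}

\begin{prf}
(i) Rybicki \cite{Rybicki} proved that, for a connected contact manifold, the universal cover of the identity component of the group of compactly supported contactomorphisms is perfect. Thus an element of $\cG_N$ is a product of some number $m$ of commutators in $\cG_N$. If $N,F(N),\dots,F^m(N)$ are pairwise disjoint, such a product is a product of two commutators in the group generated by $\cG_N$ and $F$. See \cite[Section 2]{BIP}, or \cite[Section 1]{CM} for the version in the universal cover.

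(ii) In a standard neighborhood let $N=\{|p|<\varepsilon,|z|<\varepsilon\}$, with $\ol N\subset U$. The contraction $(q,p,z)\mapsto(q,e^{-t}p,e^{-t}z)$, cut off outside $\ol N$, gives $k\in\cG_U$ for which $k(N)$ is as thin as we like. Take $F=k^{-1}\tau k$, where $\tau$ is a suitable small translation in $z$, also cut off outside $\ol N$.

(iii) Argue in the same way with the contraction $(e^{-t}q,e^{-t}p,e^{-2t}z)$, which maps Euclidean balls about the origin into themselves. Use uniformly bi-Lipschitz Darboux charts centered at the points of $M$. \qed
\end{prf}

\section{Products of conjugates}\label{section_conjugates}

In this section we show that a local normal cone approximates all the nonnegative elements, or all the nonpositive ones, up to errors supported near Legendrians.

\subsection{Amplification}\label{section_amplification}

\begin{defin}
Let $\Lambda\subset M$ be a closed Legendrian submanifold, possibly empty. A sequence of contact isotopies $\gamma^j$ is a \emph{seed off $\Lambda$} if there are positive numbers $\mu_j\to0$, and points $x_j$ converging to a point of $M-\Lambda$, such that:
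\begin{enumerate}
\item $\sup_t\|\gamma^j_t-\id\|_{C^k(K)}=O(\mu_j^{1-\eta})$ for every compact $K\subset M-\Lambda$, every $k$, and every $\eta>0$;
\item $h_{\gamma^j_1}(x_j)\geq\mu_j$.
\end{enumerate}
\end{defin}

\noindent If instead of (ii) we have $h_{\gamma^j_1}(x_j)\leq-\mu_j$, then for large $j$ the inverse isotopies form a seed, with $\mu_j/2$ in place of $\mu_j$. This is because $h_{\gamma^{-1}}=-h_\gamma$ up to a quadratic term.

\begin{prop}\label{prop_amplification}
Let $\gamma^j$ be a seed off $\Lambda$. There is a nonempty open set $V\subset M-\Lambda$ with the following property. For every autonomous $H\geq0$ compactly supported in $V$, there are isotopies $s^j$ such that $s^j$ is a product of conjugates of $\gamma^j$ and $s^j_t\to\phi_H^t$ in $C^\infty_{\rm loc}(M-\Lambda)$, uniformly in $t\in[0,1]$.
\end{prop}

\begin{prf}
Choose Darboux coordinates centered at $\lim x_j$, in which $\alpha=\sigma$, on a chart with compact closure in $M-\Lambda$. The form $\sigma$ is left invariant for the Heisenberg group law
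$$(q,p,z)(q',p',z')=(q+q',\,p+p',\,z+z'-p\cdot q')\,,$$
whose Haar measure is the Lebesgue measure. Fix a small neighborhood $V$ of the origin and a smooth family $\psi_u\in\cG$, $u\in\ol V$, supported in the chart, such that $\psi_u$ is the left translation by $u$ on a fixed neighborhood of the origin.

Fix $H\neq0$, an integer $k$, and a compact set $K\subset M-\Lambda$ containing the chart. It suffices to obtain convergence in $C^k(K)$, since afterwards we may let $k$ and $K$ grow slowly with $j$. All the estimates below are on fixed compact neighborhoods of $K$ in $M-\Lambda$. We drop the index $j$ and write $h=h_{\gamma_1}$. The letter $c$ stands for exponents which depend only on $k$ and $n$. We fix $\theta>0$ so small that $c\theta<1/2$ for the finitely many exponents which occur, and we use the definition of a seed with $\eta=\theta/2$.

Let $\Psi\in\cG$ be supported in the chart, with $\|\Psi^{\pm1}\|_{C^{k+5}}=O(\mu^{-c\theta})$. Taylor's formula and \eqref{eq_linear} give, in $C^{k+2}$,
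\begin{equation}\label{eq_conj}
\Psi\gamma_1\Psi^{-1}=\id+X_{\Psi_*h}+O(\mu^{2-c\theta})\,,\qquad \Psi\gamma_t\Psi^{-1}=\id+O(\mu^{1-c\theta})\,.
\end{equation}
After conjugating $\gamma$ by $\psi_{x_j}^{-1}$, we may therefore assume that $h(0)\geq\mu/2$.

\emph{Step 1: concentration.} Put $\delta_w(q,p,z)=(wq,wp,w^2z)$. Let $\Omega$ be the unit ball of $\R^{2n+1}$, and let $D^T$ be a contact flow supported in $\Omega$ whose vector field generates the dilations $\delta_{e^T}$ on the ball $\Omega_0$ of radius $1/2$. Put
$$w=\mu^\theta\,,\qquad e^{2T}=w^{-2n-4}\,,\qquad\Psi=\delta_wD^T\delta_w^{-1}\,.$$
Then $\Psi$ is supported in $\delta_w\Omega$. The derivatives of $D^{\pm T}$ grow at most exponentially in $T$, so $\|\Psi^{\pm1}\|_{C^{k+5}}=O(\mu^{-c\theta})$.

Since $w\|h\|_{C^1}=o(\mu)$, we have $h\geq\mu/4$ on $\delta_w\Omega$. Hence $\Psi_*h\geq0$ on $\delta_w\Omega$, and $\Psi_*h\geq e^{2T}\mu/4$ on $\delta_w\Omega_0$, a set whose volume is a constant multiple of $w^{2n+2}$. The function $b=\Psi_*h-h$ is supported in $\delta_w\Omega$ and satisfies $b\geq-h$ there. So $I=\int b$ satisfies
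$$I\geq\text{const}\cdot\mu^{1-2\theta}\,,\qquad I=O(\mu^{1-c\theta})\,,\qquad\int|b|=I(1+o(1))\,.$$
Thus the measures $b/I$ have bounded total variation and converge to the Dirac mass at the origin, while $h/I\to0$ in $C^{k+2}$.

\emph{Step 2: averaging.} For large $j$ we have $(\psi_{u*}b)(x)=b(u^{-1}x)$. Therefore, in $C^{k+2}$,
$$\frac1I\int H(u)\,\psi_{u*}\Psi_*h\,du=\frac1I\int H(u)\,\psi_{u*}h\,du+\frac1I\int H(\,\cdot\,y^{-1})\,b(y)\,dy\;\longrightarrow\;H\,.$$
Choose $\ell=\mu^{c\theta}$ with $c$ so large that $\ell\|\Psi_*h\|_{C^{k+3}}=o(I)$. Cut $\R^{2n+1}$ into cubes of side $\ell$ and list their centers, repeating the center $u$ exactly $\lfloor H(u)/\ell\rfloor$ times. This gives points $u_1,\dots,u_m\in V$ with $m=O(\mu^{-c\theta})$. The sum $\ell^{2n+2}\sum_i\psi_{u_i*}\Psi_*h$ differs from $\int H(u)\psi_{u*}\Psi_*h\,du$ by $O(\ell\|\Psi_*h\|_{C^{k+3}})$ in $C^{k+2}$. Hence
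$$\sum_i\psi_{u_i*}\Psi_*h=\tau\,(H+o(1))\quad\text{in }C^{k+2}\,,\qquad\tau:=I\ell^{-2n-2}\,.$$
Here $\tau\geq\mu$ and $\tau=O(\mu^{1-c\theta})$, so $\tau\to0$.

\emph{Step 3: iteration.} Consider the isotopy
$$G_t=\prod_{i=1}^m(\psi_{u_i}\Psi)\,\gamma_t\,(\psi_{u_i}\Psi)^{-1}\,.$$
Suppose that $m$ maps are each within $\varepsilon$ of the identity in $C^{k+2}$, and that $m\varepsilon$ is small. Then the displacement of their composition is the sum of their displacements, up to $O(m^2\varepsilon^2)$ in $C^{k+1}$. So \eqref{eq_conj} gives, in $C^{k+1}$,
$$G_t=\id+o(1)\,,\qquad G_1=\id+\tau(X_H+o(1))+O(\mu^{2-c\theta})=\id+\tau(X_H+o(1))\,.$$
In other words $G_1$ is one step of a consistent Euler scheme for $X_H$. The flow of $H$ preserves $K$, so this scheme converges on $K$ together with $k$ derivatives. The concatenation of $\lfloor1/\tau\rfloor$ copies of the isotopy $G$ is the required $s^j$. \qed
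\end{prf}

\subsection{Seeds in a local cone}\label{section_seeds}

\begin{prop}\label{prop_seed}
If $S$ is a local normal cone, then $S$ or $S^{-1}$ contains a seed off some $\Lambda$. In case {\rm(L2)} we can take $\Lambda=\varnothing$.
\end{prop}

Both cases rest on the following estimate.

\begin{lemma}\label{lemma_interpolation}
Consider a sequence of contactomorphisms $\gamma$, bounded in every $C^k$, and of sets $E$. Assume that either $E=M$, or the maps $\gamma$ are supported in a fixed compact subset of $\R^{2n+1}$ and $E=\{z+p\cdot q\geq-\delta\}$ for some $\delta$. Suppose that the numbers $m=\max_E|Y_\gamma|$ are positive and tend to zero. Then $\mu=\max_E|h_\gamma|$ is eventually positive, $\mu\to0$, and $\|Y_\gamma\|_{C^k(E)}=O(\mu^{1-\eta})$ for all $k$ and all $\eta>0$.
\end{lemma}

\begin{prf}
We use the Landau--Kolmogorov inequality $\|f\|_{C^k}\leq C\|f\|_{C^0}^{1-k/l}\|f\|_{C^l}^{k/l}$ on $E$, with $l$ large. In the second case $E$ is a half-space in the coordinates $(q,p,z+p\cdot q)$, so the constant does not depend on $\delta$. This gives $\|Y_\gamma\|_{C^k(E)}=O(m^{1-\eta})$. Now \eqref{eq_linear} yields $m\leq C\|h_\gamma\|_{C^1(E)}+o(m)$. The same inequality, applied to $h_\gamma$, gives $\|h_\gamma\|_{C^1(E)}=O(\mu^{1-\eta})$. Thus $m=O(\mu^{1-\eta})$, and since $\eta$ is arbitrary the claim follows. \qed
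\end{prf}

\begin{prf}[of proposition \ref{prop_seed}]
\emph{Case} (L2). Let $\Gamma(v_j)\in S$, where $v_j\to0$ and $v_j\neq0$, and put $\gamma^j_t=\Gamma(tv_j)$. Let $\mu_j=\max|h_{\gamma^j_1}|$, attained at $x_j$. Lemma \ref{lemma_interpolation} and the Lipschitz property of $\Gamma$ give condition (i) in the definition of a seed. Along a subsequence the points $x_j$ converge and the sign of $h_{\gamma^j_1}(x_j)$ is constant. Then the $\gamma^j$ or their inverses form a seed.

\emph{Case} (L1). We begin with a particular Darboux chart. On the unit sphere $S^{2n+1}=\{x+iy\}\subset\mathbb C^{n+1}$, away from the Legendrian sphere $\{x=0\}$, put
$$q=x/|x|\,,\qquad v=y/|x|\,,\qquad z=q\cdot v\,,\qquad p=-2(v-zq)\,.$$
Then $x\,dy-y\,dx=|x|^2(dz+p\,dq)$, which identifies $S^{2n+1}-\{x=0\}$ with $J^1S^n$. Identify $\R^n$ with an open hemisphere of $S^n$. The closure of $J^1\R^n$ in $S^{2n+1}$ misses a point. The complement of a point in $S^{2n+1}$ is the standard $\R^{2n+1}$ \cite[Proposition 2.1.8]{Geiges}, so a neighborhood of this closure embeds into $M$.

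We obtain a contact embedding $\iota\fc J^1\R^n\to M$ and a Legendrian sphere $\Lambda\subset M$, the image of $\{x=0\}$, with the following property:
\begin{equation}\label{eq_proper}
\iota^{-1}(K)\cap\{|q|\leq1\}\ \text{ is compact for every compact }K\subset M-\Lambda\,.
\end{equation}

Any two contact embeddings of a closed ball into $M$ are ambient contact isotopic \cite[Theorem 2.6.7]{Geiges}. So by (L1) there is a compactly supported contact isotopy $g_t$ of $\R^{2n+1}$, with $g_1\neq\id$, whose image under \emph{every} contact embedding $\R^{2n+1}\to M$ lies in $S$. In particular $\iota$ takes $\Phi g\Phi^{-1}$ into $S$ for every coorientation preserving contactomorphism $\Phi$ of $\R^{2n+1}$. Put $\zeta=z+p\cdot q$. After a dilation and a translation in $z$, we may assume that $g$ is supported in $\{|q|\leq1\}$ and that the maximum of $\zeta$ on $\supp g_1$ is $0$.

For small $\delta>0$ let $E_\delta=\{\zeta\geq-\delta\}$. In the rest of the proof $Y$ and $h$ are taken with respect to $\sigma$ and the linear coordinates. The map $g_1$ moves some point of $E_\delta$, and it is the identity on $\{\zeta\geq0\}$. So lemma \ref{lemma_interpolation} applies as $\delta\to0$. With $\mu=\max_{E_\delta}|h_{g_1}|$, it gives $\|Y_{g_1}\|_{C^k(E_\delta)}=O(\mu^{1-\eta})$.

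We need the same bound along a whole isotopy. Let $r_s$ be the translation by $s$ in the $z$ direction. Choose $s_0$ so large that $r_{-s_0}g_tr_{s_0}$ is supported in $\{\zeta\leq-1\}$. Follow this isotopy by the path $r_{-s}g_1r_s$, with $s$ going from $s_0$ down to $0$. The resulting isotopy $\gamma_t$ is homotopic to $g_t$ with fixed endpoints, and it is supported in $\{|q|\leq1\}$. On $\{\zeta>-1\}$ the displacement $Y_{\gamma_t}$ is either zero or $Y_{g_1}\circ r_s$ with $s\geq0$. Hence
\begin{equation}\label{eq_halfspace}
\|Y_{\gamma_t}\|_{C^k(E_\delta)}=O(\mu^{1-\eta})\quad\text{uniformly in }t\,.
\end{equation}
By Taylor's formula with a second order remainder, \eqref{eq_halfspace} remains true on the $R\mu^{1/2}$-neighborhood of $E_\delta$, for every fixed $R$.

Let $|h_{g_1}|$ attain the value $\mu$ at $(q_\delta,p_\delta,z_\delta)\in E_\delta$, and let $\zeta_\delta$ be the value of $\zeta$ there. These points remain in a compact set. The Legendrian plane $\{p=p_\delta,\ \zeta=\zeta_\delta\}$ lies in $E_\delta$. It is taken to the zero section by the affine map
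$$\Phi_\delta(q,p,z)=\big(q,\ \mu^{-1/2}(p-p_\delta),\ \mu^{-1/2}(z+p_\delta\cdot q-\zeta_\delta)\big)\,,$$
which satisfies $\Phi_\delta^*\sigma=\mu^{-1/2}\sigma$. Put $\widehat\gamma_t=\Phi_\delta\gamma_t\Phi_\delta^{-1}$. This isotopy is again supported in $\{|q|\leq1\}$.

The preimage under $\Phi_\delta$ of a fixed compact set lies within $O(\mu^{1/2})$ of $E_\delta$. The linear part of $\Phi_\delta$ has norm $O(\mu^{-1/2})$, and that of $\Phi_\delta^{-1}$ is bounded. Therefore $\widehat\gamma_t-\id$ is $O(\mu^{1/2-\eta})$ in every $C^k$ on compact sets. Moreover $|h_{\widehat\gamma_1}(q_\delta,0,0)|=\mu^{1/2}$.

Choose $\delta_j\to0$ so that $q_{\delta_j}$ converges and the sign of this value is constant. Transport the isotopies $\widehat\gamma$ to $M$ by $\iota$. They lie in $S$. By \eqref{eq_proper}, they or their inverses form a seed off $\Lambda$, with $\mu_j$ a small constant multiple of $\mu^{1/2}$. \qed
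\end{prf}

\subsection{Sinks}\label{section_sinks}

Let $S$ be a normal cone and $\succeq$ its relation. We will constantly use the fact that inequalities can be multiplied: $f\succeq g$ and $f'\succeq g'$ imply $ff'\succeq gg'$.

\begin{defin}
A closed Legendrian submanifold $\Lambda$, possibly empty or disconnected, is a \emph{sink} for $w\in\cG$ if for every open $N\supset\Lambda$ there are $w_j\to w$ and $k_j\in\cG_N$ with $w_j\succeq k_j$.
\end{defin}

\noindent If $\Lambda$ is a sink for $w$, then $\psi(\Lambda)$ is a sink for $\psi w\psi^{-1}$. If $\Lambda,\Lambda'$ are disjoint sinks for $w,w'$, then $\Lambda\cup\Lambda'$ is a sink for $ww'$.

\begin{prop}\label{prop_sinks}
Suppose that $S$ contains a seed. Then there is a subset $\cW\subset\cG$ whose closure contains $\cP$, and which has the following property. Let $w\in\cW$, let $A\subset M$ be a finite union of closed Legendrian submanifolds, and let $a$ be a contactomorphism without fixed points. Then $w$ has a sink $\Lambda$ with $\Lambda\cap A=\varnothing$ and $a(\Lambda)\cap\Lambda=\varnothing$.
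\end{prop}

\begin{prf}
Let the seed be off $\Lambda_*$, and let $V$, $H$, $s^j\in S$ be as in proposition \ref{prop_amplification}. Given an open set $N\supset\Lambda_*$, apply point (i) of lemma \ref{lemma_cut} to $K=M-N$ and the isotopies $(\phi_H^t)^{-1}s^j_t$. We get $s^j=\phi_Hf_jk_j$ with $f_j\to1$ and $k_j\in\cG_N$. Thus $\phi_Hf_j\succeq k_j^{-1}$, and $\Lambda_*$ is a sink for $\phi_H$.

Call $\phi_H$ elementary if $H\geq0$ is autonomous and compactly supported in $\psi(V)$ for some $\psi\in\cG$. Then $\psi(\Lambda_*)$ is a sink for $\phi_H$. So is $\psi'\psi(\Lambda_*)$ for every $\psi'$ close to $1$, because $\supp H\subset\psi'\psi(V)$. Let $\cW$ be the set of finite products of elementary elements. The sets $\psi(V)$ cover $M$, so the closure of $\cW$ contains $\cP$ by the product formula.

Let $w$ be a product of $m$ elementary elements. We choose sinks $\Lambda_1,\dots,\Lambda_m$ for the factors one after another. We require $\Lambda_i$ to be disjoint from $a(\Lambda_i)$ and from
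$$A_i=A\cup\bigcup_{l<i}\big(\Lambda_l\cup a(\Lambda_l)\cup a^{-1}(\Lambda_l)\big)\,.$$
Their union is then the desired sink.

It remains to see that a closed Legendrian $L$ can be put in this position by a contactomorphism arbitrarily close to the identity. Since $a(x)\neq x$ and $M$ is compact, there are finitely many Hamiltonians $H_l$ whose vector fields span $T_xM\oplus T_{a(x)}M$ for every $x$. Let $\psi'_u$ be the time-$1$ map of $\sum u_lH_l$. For small $u$, the map $(u,x)\mapsto\psi'_u(x)$, $x\in L$, is a submersion. Also the map $(u,x,y)\mapsto(a\psi'_u(x),\psi'_u(y))$, $x,y\in L$, is transverse to the diagonal. Since $n+n<2n+1$, Sard's theorem shows that $\psi'_u(L)$ has the required position for almost every small $u$. \qed
\end{prf}

\section{Proofs}\label{section_proofs}

\subsection{Local cones contain the positive elements}\label{section_minimal}

Here we prove theorem \ref{thm_minimal}. We start with the algebraic ingredient.

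\begin{lemma}\label{lemma_absorb}
Let $S$ be a normal cone, and suppose that $a\succeq k$, where $k\in\cG_N$. Let $L=3m$. Call a commutator $[b,c]=bcb^{-1}c^{-1}$ admissible if $b,c\in\cG_U$ for an open set $U$ with
$$a(U)\cap U=\varnothing\quad\text{and}\quad a^l(U)\cap N=\varnothing\ \text{ for }|l|\leq L\,.$$
If $y'$ and $y''$ are products of admissible commutators, at most $m$ in total, then
$$y'a^Ly''\succeq k^L\,.$$
\end{lemma}

\begin{prf}
Put $\Theta(c)=(a^{-1}ca)c^{-1}$, so that $cac^{-1}=a\Theta(c)$. If $c$ commutes with $k$, then $a\Theta(c)\succeq ckc^{-1}=k$. Given $d_1,\dots,d_L\in\cG$, put $c_i=a^{L-i}d_ia^{i-L}$. Conjugation by $a$ commutes with $\Theta$, so
$$a\Theta(c_1)\cdots a\Theta(c_L)=a^L\,\Theta(d_1)\cdots\Theta(d_L)\,.$$
The right hand side is therefore $\succeq k^L$ whenever each $d_i$ lies in some $\cG_U$ with $a^l(U)\cap N=\varnothing$ for $0\leq l<L$.

If $b,c\in\cG_U$ and $a(U)\cap U=\varnothing$, then $a^{-1}\cG_Ua$ commutes with $\cG_U$. Hence
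$$\Theta(b^{-1})\,\Theta(c^{-1})\,\Theta(cb)=a^{-1}(b^{-1}c^{-1}cb)a\cdot bc\,(cb)^{-1}=[b,c]\,.$$
So each commutator uses up three of the $d_i$, and we take the remaining $d_i$ to be trivial. Finally, $y'a^Ly''=a^L(a^{-L}y'a^L)y''$. The commutators in $a^{-L}y'a^L$ are supported in sets $a^{-L}(U)$. These are displaced by $a$, and their images under $a^l$ miss $N$ for $0\leq l<L$. \qed
\end{prf}

\begin{prf}[of theorem \ref{thm_minimal}]
By proposition \ref{prop_seed} we may assume that $S$ contains a seed, after possibly replacing $S$ with $S^{-1}$. Let $\cW$ be as in proposition \ref{prop_sinks}, and let $f\in\cP^+$. We will show that $f\in S$. The order of the choices below matters.

\emph{Step 1: a constant depending only on $M$.} Let $c_0$ be as in lemma \ref{lemma_portable}. For small $\rho$ take a maximal $\rho$-separated set $\{x_i\}\subset M$, and put $B_i=B(x_i,\rho)$ and $B_i'=B(x_i,c_0\rho)$. The $B_i$ cover $M$. Let $a$ be any diffeomorphism such that $a^{\pm1}$ are $2$-Lipschitz. Call distinct indices $i,i'$ adjacent if $\ol{B'_i}$ meets $\ol{B'_{i'}}\cup a(\ol{B'_{i'}})\cup a^{-1}(\ol{B'_{i'}})$. By comparing volumes, each index is adjacent to fewer than $r$ others, where $r$ depends on neither $\rho$ nor $a$. So the indices can be colored with $r$ colors, adjacent indices getting different colors. Put $m=2r+4$ and $L=3m$.

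\emph{Step 2: an element with two sinks.} The time-$t$ map of the Reeb flow has no fixed points for small $t>0$, and it lies in the closure of $\cW$. Since $\cP^+$ is open, we can choose $a\in\cW$ without fixed points, so close to $1$ that $a^{\pm1}$ are $2$-Lipschitz and $a^{-2L}f\in\cP^+$. Apply proposition \ref{prop_sinks} twice to $w=a$. This gives sinks $\Lambda_1,\Lambda_2$ for $a$, each displaced by $a$, such that the compact sets
$$A_\nu=\bigcup_{|l|\leq L}a^l(\Lambda_\nu)\,,\qquad\nu=1,2\,,$$
are disjoint.

\emph{Step 3: a neighborhood of the identity.} Take $\rho$ so small that each $\ol{B_i'}$ is displaced by $a$ and misses at least one of $A_1,A_2$. Assign to each $i$ a type $\nu\in\{1,2\}$ with $\ol{B'_i}\cap A_\nu=\varnothing$. For a color $s$ and a type $\nu$, let $W_{s,\nu}$ and $W'_{s,\nu}$ be the unions of the corresponding balls $B_i$ and $B'_i$, respectively. The pair $W_{s,\nu}\subset W'_{s,\nu}$ is portable. The closure of $W'_{s,\nu}$ is displaced by $a$ and misses $A_\nu$.

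By point (ii) of lemma \ref{lemma_cut} there is an open neighborhood $\cV$ of $1$ such that every $e\in\cV$ can be written as
\begin{equation}\label{eq_split}
e=e_1e_2\,,\qquad e_\nu\in\cG_{W_{1,\nu}}\cdots\cG_{W_{r,\nu}}\,.
\end{equation}
By lemma \ref{lemma_portable}, $e_\nu$ is a product of $2r$ commutators, each supported in one of the sets $W'_{s,\nu}$.

\emph{Step 4: approximation.} Choose $g\in\cW$ so close to $a^{-2L}f$ that $a^{-L}fg^{-1}a^{-L}\in\cV$. Choose a sink $\Lambda_0$ for $g$ which is displaced by $a$ and misses $A_2$.

For $\nu=0,1,2$ take a neighborhood $U_\nu$ of $\Lambda_\nu$ whose closure is displaced by $a$, such that $\ol{U_0}$ and $\ol{U_1}$ miss $A_2$, while $\ol{U_2}$ misses $A_1$. Then take neighborhoods $N_\nu$ of $\Lambda_\nu$ such that the pairs $N_\nu\subset U_\nu$ are portable. We make them so thin that, for $|l|\leq L$,
\begin{itemize}
\item $\ol{N_1}$ misses the images under $a^l$ of $\ol{U_2}$ and of all the $\ol{W'_{s,1}}$;
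\item $\ol{N_2}$ misses the images under $a^l$ of $\ol{U_0}$, $\ol{U_1}$, and all the $\ol{W'_{s,2}}$.
\end{itemize}
These conditions and the displacement conditions concern compact sets, so they persist when $a$ is slightly perturbed.

By the definition of a sink, there are $a_1,a_2$ arbitrarily close to $a$, $g'$ arbitrarily close to $g$, and $k_\nu\in\cG_{N_\nu}$, such that
$$a_1\succeq k_1\,,\qquad a_2\succeq k_2\,,\qquad g'\succeq k_0\,.$$
We choose them so close that all the above conditions hold with $a_1$ or $a_2$ in place of $a$, and
$$e:=a_1^{-L}fg'^{-1}a_2^{-L}\in\cV\,.$$

\emph{Step 5: cancellation.} Write $e=e_1e_2$ as in \eqref{eq_split}. By lemma \ref{lemma_portable}, each of $k_0$, $k_1^L$, $k_2^L$ is a product of two commutators, supported in $U_0$, $U_1$, $U_2$, respectively. Lemma \ref{lemma_absorb} therefore applies both to $a_1\succeq k_1$ and to $a_2\succeq k_2$. It gives
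$$a_1^L\,e_1\,k_2^L\succeq k_1^L\qquad\text{and}\qquad e_2\,a_2^L\,k_0k_1^L\succeq k_2^L\,.$$
Equivalently, $a_1^Le_1\succeq k_1^Lk_2^{-L}$ and $e_2a_2^L\succeq k_2^Lk_1^{-L}k_0^{-1}$. Multiplying these two inequalities and $g'\succeq k_0$, we obtain
$$f=a_1^Le_1\cdot e_2a_2^L\cdot g'\;\succeq\;k_1^Lk_2^{-L}\cdot k_2^Lk_1^{-L}k_0^{-1}\cdot k_0=1\,.$$
Thus $f\in S$. \qed
\end{prf}

\subsection{Orderability}\label{section_orderability}

\begin{prf}[of theorem \ref{thm_orderable}]
If $M$ is orderable, then $\cP$ defines a local order. So (i) implies (ii), and clearly (ii) implies (iii).

Suppose that $M$ is not orderable. Then $\cP^+$ and $(\cP^+)^{-1}$ are neighborhoods of $1$. By theorem \ref{thm_minimal} every local normal cone contains one of them, and so it equals $\cG$. Thus (iii) implies (i).

If $M$ is orderable and $b\in\cP$ is nontrivial, then $b^{-1}\notin\cP$, so $b$ is not a generalized torsion element. Taking $b$ to be a short flow of a nonzero nonnegative Hamiltonian supported in a Darboux ball, we see that (i) implies (iv). Finally, if $b$ is as in (iv), the normal cone generated by $b$ is local and does not contain $b^{-1}$. So (iv) implies (iii). \qed
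\end{prf}

\subsection{Uniqueness near the identity}\label{section_uniqueness}

A small element outside $\cP$ may have a negative part which is tiny compared with its positive part. The next lemma restores the balance. In it $M$ need not be closed.

\begin{lemma}\label{lemma_dip}
Let $g_j\to1$, with $g_j\notin\cP$. After passing to a subsequence, there are positive numbers $\varepsilon_j\to0$ and a compactly supported function $H_0$, negative at some point, such that a conjugate of $g_j$ is generated by a Hamiltonian which is everywhere $\leq\varepsilon_jH_0$.
\end{lemma}

\begin{prf}
Write $g_j=\Gamma(v_j)$. It is generated by $v_j\circ\chi_t$, so $v_j$ has a negative minimum $-\delta_j$, attained at a point $o_j$. We may assume that $o_j\to o$. Put $\varepsilon_j=\|v_j\|_{C^2}\geq\delta_j$. Below, $C$ denotes constants independent of $j$.

We have $v_j\leq-\delta_j+C\varepsilon_jd(\cdot,o_j)^2$. The $1$-jet of $tv_j$ at $o_j$ is within $O(\delta_j)$ of the zero section, so $\chi_t^{-1}(o_j)$ is within $O(\delta_j)$ of $o_j$. Also the $\chi_t$ are uniformly Lipschitz. Hence $v_j\circ\chi_t\leq-\delta_j/2+C\varepsilon_jd(\cdot,o_j)^2$ for large $j$. Conjugate $g_j$ by elements which tend to $1$ and take $o_j$ to $o$. We may then assume that $g_j$ is generated by a Hamiltonian $H^j$ with
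\begin{equation}\label{eq_dip}
H^j_t(x)\leq-\delta_j/3+C\varepsilon_j\,d(x,o)^2\,.
\end{equation}

After multiplying $\alpha$ by a constant, choose coordinates centered at $o$ in which $\alpha=dz+\frac12(x\,dy-y\,dx)$ on $\{r\leq2,\ |z|\leq2\}$, where $r^2=|x|^2+|y|^2$. Let $F=k(z)\beta(r)$, with $k$ and $\beta$ as follows. The function $k$ is odd, equals $2z$ on $[0,\frac12]$, is positive on $(0,1]$, is nonincreasing on $[1,\infty)$, and vanishes on $[\frac32,\infty)$. The function $\beta$ is nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[\frac32,\infty)$. Write $(\phi_F^T)^*\alpha=e^{\kappa_T}\alpha$. We claim that
\begin{equation}\label{eq_factor}
e^{\kappa_T}\,d(\cdot,o)^2\leq C\quad\text{on }\supp F\,,\text{ for all }T\geq0\,.
\end{equation}

Along the flow we have $\dot z=k(z)\big(\beta(r)-\frac12r\beta'(r)\big)$ and $\dot\kappa=k'(z)\beta(r)$. So the region $|z|\geq1$ is forward invariant, and $\kappa_T\leq0$ there. This proves \eqref{eq_factor} in that region. Next, the flow of $F$ commutes with itself and with the rotation generated by $r^2$. Therefore $F\circ\phi_F^T=e^{\kappa_T}F$ and $r^2\circ\phi_F^T=e^{\kappa_T}r^2$, so $e^{\kappa_T}(r^2+|F|)$ is bounded. Since $r^2+z^2\leq C(r^2+|F|)$ for $|z|\leq1$, the claim follows.

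By \eqref{eq_dip} and \eqref{eq_factor} there is $C_1$ such that $(\phi_F^T)_*H^j\leq C_1\varepsilon_j$ everywhere, for all $T\geq0$. On the set $\Omega_1=\{r<1,\ |z|<\frac12\}$ the backward flow is a dilation, and the relevant conformal factor is $e^{2T}$. So on this set
$$(\phi_F^T)_*H^j\leq-e^{2T}\delta_j/3+C_1\varepsilon_j\,,$$
which is at most $-\varepsilon_j$ for a suitable $T=T_j$. The Hamiltonians $(\phi_F^{T_j})_*H^j$ are all supported in one compact set $K$. It remains to choose $H_0$ such that $H_0\geq-1$ everywhere, $H_0(o)<0$, $H_0\geq0$ outside $\Omega_1$, and $H_0\geq C_1$ on $K-\Omega_1$. \qed
\end{prf}

\begin{prf}[of theorem \ref{thm_local}]
By theorem \ref{thm_minimal} it suffices to find $\cU$ such that $S\cap\cU\subset\cP$ for every normal cone $S\neq\cG$ containing $\cP^+$. If there is no such $\cU$, then there are normal cones $S_j\neq\cG$ containing $\cP^+$, and elements $g_j\in S_j-\cP$ with $g_j\to1$.

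Apply lemma \ref{lemma_dip}. Add a small positive constant to $H_0$, so that the inequality in the lemma becomes strict while $H_0$ is still negative somewhere. Then $\phi_{H_0}^{\varepsilon_j}$ is the product of a conjugate of $g_j$ and an element of $\cP^+$, so it lies in $S_j$. The isotopies $\gamma^j_t=\phi_{-H_0}^{t\varepsilon_j}$ therefore lie in $S_j^{-1}$, and they form a seed off the empty set.

Let $V$ be given by proposition \ref{prop_amplification}. By the product formula, the open set $\cP^+$ contains a finite product $w$ of conjugates of elements $\phi_H$, with $H\geq0$ compactly supported in $V$. By the proposition, $w=\lim w_j$, where $w_j$ is a product of conjugates of $\gamma^j$. So for large $j$ we have $w_j\in\cP^+\cap S_j^{-1}$. Then $S_j$ contains $\cP^+w_j^{-1}$, which is a neighborhood of $1$. Hence $S_j=\cG$, a contradiction.

The last assertion holds because $\cP$ lies in the closure of $\cP^+$. \qed
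\end{prf}

\subsection{Open manifolds}\label{section_open}

\begin{prf}[of theorem \ref{thm_open}]
Case (L2) of proposition \ref{prop_seed}, proposition \ref{prop_amplification} with $\Lambda=\varnothing$, and the product formula remain valid for an open manifold, with the same proofs. Indeed, all the isotopies in these proofs are then supported in a fixed compact set. Consequently a closed normal cone which contains a seed off the empty set, with supports in a fixed compact set, contains $\cP$. So we may assume that $\cP\subset S$, after possibly replacing $S$ with $S^{-1}$.

Suppose that $g_j\in S-\cP$ and $g_j\to1$. By lemma \ref{lemma_dip}, $\phi_{H_0}^{\varepsilon_j}$ is the product of a conjugate of $g_j$ and an element of $\cP$, so it lies in $S$. Hence $S^{-1}$ contains the seed $\phi_{-H_0}^{t\varepsilon_j}$, and therefore it contains $\cP$.

Now let $H$ be any compactly supported Hamiltonian. Choose a compactly supported $K$ with $K\geq0$ and $K\geq H$. Then $\phi_H=\phi_K\cdot\phi_K^{-1}\phi_H\in\cP\cdot\cP^{-1}\subset S$. Thus $S=\cG$, contrary to the assumption. \qed
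\end{prf}

\end{document}
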